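# Strength is not sufficient: polynomial functors and the Lawvere–Menni problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Kock and J. Kock proved that local fibered right adjoints are polynomial, and asked whether a tensorial strength can replace the fibered structure. Lawvere and Menni asked whether every precohesive geometric morphism is locally connected. We answer both questions negatively. For every elementary topos we identify one obstruction, expressed in its internal logic, that produces counterexamples to both. It is present in simplicial, cubical, smooth and condensed sets, and in the big Zariski and étale toposes. We also give an exact criterion for the Kock–Kock statement to hold in a presheaf topos.

## 1. Introduction

### The two questions and previous results

In a locally cartesian closed category $\mathcal E$, a diagram $I\xleftarrow{s}E\xrightarrow{q}B\xrightarrow{\pi}J$ defines the *polynomial functor* $\pi_!q_*s^*:\mathcal E/I\to\mathcal E/J$. Over sets these are exactly the local right adjoints [GK]. Weber [W] showed that this fails for graphs. Kock and Kock [KK] proved that, in general, the fibered polynomial functors are the local *fibered* right adjoints.

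The theory of polynomial functors is usually developed with tensorial strengths, which involve only ordinary slices [GK]. The last subsection of [KK], "Is strength sufficient?", raises the following question.

**Question 1.** Is every local strong right adjoint $\mathcal E/I\to\mathcal E/J$ polynomial?

The same distinction appears in topos theory. A geometric morphism $p:\mathcal E\to\mathcal S$ is *essential* if $p^*$ has a left adjoint $p_!$. It is *locally connected* [BP] if this adjunction is fibered, that is, if

$$p_!(X\times_{p^*B}p^*T)\longrightarrow p_!X\times_BT \tag{1}$$

is invertible for all $X\to p^*B$ and $T\to B$. The case $B=1$ says that the adjunction is strong, or equivalently that $p^*$ preserves exponentials [J1, A1.5.8].

In Lawvere's axiomatic cohesion [La, LM], $p$ is *precohesive* if there are adjoints $p_!\dashv p^*\dashv p_*\dashv p^!$ such that $p^*$ is fully faithful, $p_!$ preserves finite products, and the canonical map $p_*\to p_!$ is epic. Lawvere and Menni showed that all slices of a precohesive morphism are precohesive if and only if it is locally connected [LM, Corollary 10.4]. They left the following problem open (see also [M1]).

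**Question 2.** Is every precohesive morphism locally connected?

The closest previous counterexamples each miss one axiom. In that of Hemelaer and Rogers [HR], $p_!$ does not preserve products. In those of Garner and Streicher [GS], $p_*\to p_!$ is not epic.

On the positive side, Menni [M2] settled the case of a Boolean base. Hemelaer [He] introduced the property (CILC) below and proved it for Boolean toposes, sheaves on Jacobson spaces, and certain presheaf toposes, among others. To my knowledge both questions have remained open.

### Results

**Theorem A.**

1. *The unreduced suspension of simplicial sets is a local strong right adjoint. It is not isomorphic to a polynomial functor, even as a plain functor.*
2. *There is a precohesive morphism of presheaf toposes that is not locally connected.*

A *$\forall$-operator* in a topos $\mathcal S$ is a map $j:B\times\Omega\to\Omega$ such that, for every object $K$, the formula

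$$\forall b\in B\ \ \forall\psi\in\Omega^K\qquad j_b\big(\forall\kappa\in K.\ \psi(\kappa)\big)\ =\ \forall\kappa\in K.\ j_b(\psi(\kappa)) \tag{2}$$

holds in $\mathcal S$. Here $K$ is a fixed object, independent of $b$. We call $j$ *principal* if $j_b(\omega)=(b\in U\Rightarrow\omega)$ for some subobject $U\subseteq B$. Consider four properties of $\mathcal S$.

- **(Poly)** Every local strong right adjoint between slices of $\mathcal S$ is polynomial.
- **(CILC)** Every essential morphism to $\mathcal S$ whose inverse image preserves exponentials is locally connected.
- **(Coh)** Every precohesive morphism to $\mathcal S$ is locally connected.
- **($\forall$)** Every $\forall$-operator in $\mathcal S$ is principal.

**Theorem B.** *For every elementary topos $\mathcal S$,*

$$\text{(Poly)}\Rightarrow\text{(CILC)}\Rightarrow\text{(Coh)}\Rightarrow(\forall).$$

*If $(\forall)$ fails, the counterexample $p:\mathcal E\to\mathcal S$ to* (Coh) *can be chosen sufficiently cohesive, meaning $p_!\Omega=1$. If $\mathcal S$ is a Grothendieck topos, $\mathcal E$ can be chosen to be one too.*

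**Theorem C.**

1. *All four properties fail for simplicial sets, cartesian cubical sets, sheaves on smooth manifolds, light condensed sets, and the big Zariski, étale and fppf toposes of a field.*
2. *Let $D$ be a small category. Suppose that, whenever there is an arrow $d\to e$, every arrow $e\to d$ factors as a split monomorphism followed by a split epimorphism. Then each of the four properties holds for $\mathrm{PSh}(D)$ if and only if all split monomorphisms of $D$ are invertible. In particular, if $D$ has binary products or binary coproducts, each holds if and only if $D$ is a preorder.*
3. *All four properties hold for Boolean toposes, localic Grothendieck toposes, and presheaves on finite categories.*

Thus both questions have positive answers over $n$-truncated simplicial sets for every $n$, and negative answers over simplicial sets.

Theorem D, in Section 5, characterizes (Poly) for all presheaf toposes by a game on the site. Proposition 2.3 gives a correct strength version of the Kock–Kock theorem in any locally cartesian closed category. I do not know whether the implications of Theorem B can be reversed in general.

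## 2. Strong left adjoints

Let $\mathcal E$ be locally cartesian closed with a terminal object. We write $T$ both for an object $t:T\to B$ of $\mathcal E/B$ and for its domain. The category $\mathcal E$ acts on $\mathcal E/B$ by $(K,T)\mapsto K\times T$. Such a product always lies over $B$ through its last factor.

A *strength* on a functor $F$ between slices is a natural family $K\times FT\to F(K\times T)$ satisfying the unit and associativity laws. Strong functors and strong transformations form a 2-category, whose adjunctions are the *strong adjunctions*. By doctrinal adjunction [Ke], a strong functor is a strong left adjoint if and only if it has an ordinary right adjoint and its strength is invertible.

Let $P:\mathcal E/I\to\mathcal E/J$ be strong, with value $\pi:B\to J$ at the terminal object. Then $P=\pi_!\bar P$ with $\bar P:\mathcal E/I\to\mathcal E/B$. The strength lifts to $\bar P$, by the unit law and naturality along $K\to1$. We call $P$ a *local strong right adjoint* if $\bar P$ is a strong right adjoint.

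**Definition 2.1.** An *augmentation* of a left adjoint $L:\mathcal E/B\to\mathcal E/I$ is a natural family of maps $\lambda_T:LT\to T$ in $\mathcal E$. It is *Frobenius* if all the maps

$$\phi_{K,T}=(\mathrm{pr}_1\lambda_{K\times T},\,L\mathrm{pr}_2):L(K\times T)\to K\times LT$$

are invertible. It is *cartesian* if all the maps $(\lambda_T,Lt):LT\to T\times_BLB$ are invertible.

**Lemma 2.2.** *The assignment $\lambda\mapsto\phi^{-1}$ is a bijection from Frobenius augmentations of $L$ to invertible strengths on $L$.*

*Proof.* Naturality and the two laws for $\phi$ follow componentwise from naturality of $\lambda$. Writing $\delta$ for the diagonal, we have $\lambda_T=\mathrm{pr}_1\phi_{T,T}L\delta_T$. So $\phi$ determines $\lambda$.

Conversely, let $\chi$ be the inverse of a strength. The unit law and naturality along $K\to1$ give $\mathrm{pr}_2\chi_{K,T}=L\mathrm{pr}_2$. Put $\lambda_T=\mathrm{pr}_1\chi_{T,T}L\delta_T$, which is natural in $T$. Naturality of $\chi$ in both variables gives

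$$\mathrm{pr}_1\lambda_{K\times T}=\mathrm{pr}_1\chi_{K,T}\,L\big((\mathrm{pr}_1\times\mathrm{pr}_2)\delta_{K\times T}\big)=\mathrm{pr}_1\chi_{K,T}.$$

Hence $\phi=\chi$. ∎

**Proposition 2.3.** *Let $P$ be a local strong right adjoint. Let $L\dashv\bar P$, with its augmentation $\lambda$. The following are equivalent.*

- *(a) $P$ is isomorphic to a polynomial functor as a strong functor.*
- *(b) $P$ is isomorphic to a polynomial functor as a plain functor.*
- *(c) $L$ preserves pullbacks of pairs of monomorphisms.*
- *(d) $\lambda$ is cartesian.*

*In a topos they are also equivalent to: (e) $L$ preserves monomorphisms.*

*Proof.* Clearly (a) implies (b). Under (b), $L$ has the form $s_!q^*$, which preserves pullbacks. This gives (c).

Assume (c). Put $E=LB$ and $q=\lambda_B$. Consider the monomorphisms $T\times B\to T\times B\times B$ given by

$$\alpha(\tau,b)=(\tau,t\tau,b),\qquad\beta(\tau,b)=(\tau,b,b).$$

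Their pullback is $T$, with both projections equal to $(1,t)$. Under the isomorphisms $\phi$, naturality of $\lambda$ gives

$$L\alpha(\tau,\epsilon)=(\tau,t\tau,\epsilon),\qquad L\beta(\tau,\epsilon)=(\tau,q\epsilon,\epsilon),\qquad L(1,t)=(\lambda_T,Lt).$$

The pullback of $L\alpha$ and $L\beta$ is $T\times_BE$. This gives (d).

Assume (d), and let $s:E\to I$ be the structure map. The isomorphism $L\cong s_!q^*$ carries $\lambda$ to the projection $T\times_BE\to T$, so it is strong by Lemma 2.2. Uniqueness of adjoints in a 2-category gives a strong isomorphism $\bar P\cong q_*s^*$. This gives (a).

Finally, (c) implies (e). In a topos, the union of two subobjects is their pushout over their intersection, and a pushout square of monomorphisms is a pullback. Since $L$ preserves pushouts, (e) implies (c). ∎

**Corollary 2.4.** *A topos $\mathcal S$ satisfies* (Poly) *if and only if every Frobenius augmentation of a left adjoint $\mathcal S/B\to\mathcal S$ is cartesian.*

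*Proof.* For "if", compose the left adjoint of $\bar P$ with $\mathcal S/I\to\mathcal S$, and apply Proposition 2.3. For "only if", the given left adjoint has a strong right adjoint $R$, which preserves the terminal object. The composite $P:\mathcal S\xrightarrow{R}\mathcal S/B\to\mathcal S$ has $\bar P=R$, so Proposition 2.3 applies again. ∎

## 3. Two explicit counterexamples

### Augmentations on presheaves

Let $\mathcal S=\mathrm{PSh}(D)$. We identify objects of $D$ with representables and write $D/B$ for the category of elements of $B$.

Given an augmented left adjoint $L:\mathcal S/B\to\mathcal S$ and an arrow $g:e\to d$ of $D/B$, let $L[g]$ be the fibre of $\lambda_d:(Ld)(e)\to D(e,d)$ over $g$. There are commuting, functorial operations

$$k_*:L[g]\to L[kg],\qquad h^*:L[g]\to L[gh].$$

Conversely, any such system of sets defines $L$ and $\lambda$ on representables. Extending by colimits gives an augmented left adjoint.

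For a presheaf $K$ and $\kappa\in K(e)$, let $\mathrm{Fact}(g,\kappa)$ be the category of triples

$$(i:e\to d',\ k:d'\to d,\ \kappa'\in K(d'))\qquad\text{with }ki=g,\ \ \kappa'i=\kappa.$$

Its morphisms are the compatible maps between the middle objects. It has the initial object $(1_e,g,\kappa)$.

**Lemma 3.1.** *The augmentation is cartesian if and only if every $g_*:L[1_e]\to L[g]$ is bijective. It is Frobenius if and only if the maps*

$$\operatorname*{colim}_{(i,k,\kappa')\in\mathrm{Fact}(g,\kappa)}L[i]\longrightarrow L[g] \tag{3}$$

*induced by the $k_*$ are all bijective. It suffices to check this for representable $K$.*

*Proof.* Write $T$ as its canonical colimit of representables. The fibre of $\lambda_T$ over $\tau\in T(e)$ is then the colimit of $L[i]$ over all factorizations $e\xrightarrow{i}d'\to T$ of $\tau$. This indexing category has an initial object.

If every $g_*$ is bijective, this fibre is therefore $L[1_e]$, naturally in $T$, so $\lambda$ is cartesian. The converse follows from the naturality square at $g$.

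Taking $T=K\times d$ identifies (3) with the restriction of $\phi_{K,d}$ to the fibres over $(\kappa,g)$. The domain and codomain of $\phi_{K,T}$ preserve colimits in each variable, which gives the remaining claims. ∎

### Proof of Theorem A(1)

The unreduced suspension is

$$\operatorname{Susp}Y=(Y\times\Delta^1)\amalg_{Y\times\partial\Delta^1}\partial\Delta^1 .$$

Thus $\operatorname{Susp}1=\Delta^1$. The simplices of $\operatorname{Susp}Y$ over $a:[n]\to[1]$ form the set $Y_n$ if $a$ is surjective, and a singleton otherwise. So $\overline{\operatorname{Susp}}$ has a left adjoint $L:\mathbf{sSet}/\Delta^1\to\mathbf{sSet}$, determined by

$$L(\Delta^n,a)=\begin{cases}\Delta^n&a\text{ surjective},\\ \emptyset&a\text{ constant}.\end{cases}$$

The inclusions into $\Delta^n$ define an augmentation. For $g:e\to d$, the set $L[g]$ is a singleton if $d\to[1]$ is surjective, and is empty otherwise.

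We check (3) for $d=[n]$ and $K=\Delta^m$. If $d\to[1]$ is constant, both sides are empty.

Otherwise, regard $(\kappa,g)$ as a simplex $x$ of the poset $Q=[m]\times[n]$. The left side of (3) is the set of components of the category of factorizations of $x$ through simplices $y$ of $Q$ that surject onto $[1]$. For any simplex $y$, let $y^+$ be obtained by prepending the least element of $Q$ and appending the greatest. Then $y^+$ surjects onto $[1]$. Every factorization $y$ is joined to $x^+$ by the zigzag $y\to y^+\leftarrow x^+$. So there is exactly one component, and (3) is bijective.

By Lemma 2.2, $\operatorname{Susp}$ is a local strong right adjoint. For a vertex $g:[0]\to[1]$, the set $L[1_{[0]}]$ is empty and $L[g]$ is a singleton. So $\lambda$ is not cartesian, and Proposition 2.3 finishes the proof. ∎

### Proof of Theorem A(2)

As in [GS], we use a product-preserving reflection of sites. We choose one whose units are split epimorphisms.

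Let $D$ be a small skeleton of the category of finite, nonempty, connected posets. Let $C$ be the full subcategory of its arrow category on the maps $X\to A$ that admit a section. The section is not part of the data.

Both categories have finite products, and the codomain functor $F:C\to D$ preserves them. It has the fully faithful right adjoint $G(A)=1_A$. We obtain $p:\mathrm{PSh}(C)\to\mathrm{PSh}(D)$ with

$$p_!=F_!\ \dashv\ p^*=F^*\ \dashv\ p_*=G^*\ \dashv\ p^!=G_*.$$

The functor $p^*\cong G_!$ is fully faithful. The functor $p_!$ preserves finite products of representables, hence all finite products.

At a representable $x=(X\to A)$, the map $p_*\to p_!$ is $D(-,X)\to D(-,A)$. This is epic because $x$ has a section. Both functors preserve colimits, so $p_*\to p_!$ is always epic. Thus $p$ is precohesive.

Let $V$ be the poset with two incomparable elements $v,v'$ below a third element. Let $x:V\to[1]$ send $v,v'$ to $0$ and the top to $1$. Then $x\in C$ and $p_!x=[1]$.

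Pull the unit $x\to p^*[1]$ back along $p^*(0):1\to p^*[1]$. An element of the pullback at $(X\to A)$ is a monotone map $X\to\{v,v'\}$. It is constant because $X$ is connected. So the pullback is $1+1$, and (1) is the map $1+1\to1$, which is not invertible. ∎

## 4. Proof of Theorem B

**(Poly) implies (CILC).** Let $p$ be essential with $p^*$ preserving exponentials, and let $X\to p^*B$ be given. The functor

$$LT=p_!(X\times_{p^*B}p^*T)$$

is a composite of left adjoints $\mathcal S/B\to\mathcal S$. The transpose of the projection to $p^*T$ is an augmentation. It is Frobenius by the case $B=1$ of (1). By Corollary 2.4 it is cartesian, which says that (1) is invertible.

**(CILC) implies (Coh).** If $p_!$ preserves products and $p_!p^*\cong1$, then (1) is invertible for $B=1$.

**(Coh) implies ($\forall$).** Fix a $\forall$-operator $j:B\times\Omega\to\Omega$. We construct a precohesive morphism that can be locally connected only if $j$ is principal. Its domain consists of reflexive graphs in which the target of an edge is only a germ of a vertex. We argue in the internal logic of $\mathcal S$.

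### Step 1. Large subobjects

Taking $K=0$ and $K=2$ in (2) shows that $j_b$ preserves finite meets. In particular it is monotone. For $t:T\to B$, call a subobject $V\subseteq T$ *large* if $\forall\tau.\ j_{t\tau}(\tau\in V)$.

There is a least large subobject $mT\subseteq T$. Indeed,

$$M=\{V\in\Omega^T\mid\forall\tau.\ j_{t\tau}(\tau\in V)\}$$

is an object of $\mathcal S$. By (2) with $K=M$, the subobject $mT=\{\tau\mid\forall V\in M.\ \tau\in V\}$ is large.

By (2) again, $V\subseteq K\times T$ is large if and only if $\forall_KV\subseteq T$ is large. The latter holds if and only if $K\times mT\subseteq V$. Hence

$$m(K\times T)=K\times mT. \tag{4}$$

### Step 2. Germs

A *germ* of $Y$ at $b$ is represented by a partial element $y$ of $Y$ such that $j_b(y\text{ is defined})$. Two representatives are identified when $j_b(\text{both are defined and they are equal})$.

This defines a functor $\Gamma:\mathcal S\to\mathcal S/B$ with

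$$(\Gamma Y)_b=\operatorname*{colim}_{\omega\,:\,j_b(\omega)}Y^\omega .$$

The transition maps are restrictions. This internal colimit is filtered because $j_b$ preserves finite meets. So $\Gamma$ preserves finite limits.

Write $B^*:\mathcal S\to\mathcal S/B$ for pullback. Total elements give a natural map $\eta:B^*Y\to\Gamma Y$. Put $HY=B^*Y\times_B\Gamma Y$ and $\iota=(1,\eta):B^*Y\to HY$.

### Step 3. The topos

An object $X$ of $\mathcal E$ consists of *vertices* $Y\in\mathcal S$, *edges* $A\in\mathcal S/B$, and maps over $B$

$$B^*Y\xrightarrow{\ r\ }A\xrightarrow{\ \partial=(s,z)\ }HY\qquad\text{with }\partial r=\iota.$$

Morphisms are pairs of maps commuting with $r$ and $\partial$. The forgetful functor $\mathcal E\to\mathcal S\times\mathcal S/B$ is conservative and creates finite limits.

It also has a right adjoint. This sends $(Y,Z)$ to the object with vertices $Y'=Y\times\Pi_BZ$ and edges $HY'\times_BZ$, where $\partial$ is the projection and $r=(\iota,\mathrm{ev})$. To see this, consider a morphism into this object from an object with vertices $Y_0$ and edges $A_0$. Its components $Y_0\to Y$ and $A_0\to Z$ are arbitrary. Compatibility with $r$ determines the component $Y_0\to\Pi_BZ$, and compatibility with $\partial$ determines $A_0\to HY'$. The remaining equation follows from $\partial r=\iota$.

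By Beck's theorem, $\mathcal E$ is the category of coalgebras for a finite-limit-preserving comonad on a topos. So $\mathcal E$ is a topos [J1, A4.2.1].

Suppose that $\mathcal S$ is a Grothendieck topos. The colimit formula presents $\Gamma$ as a coequalizer of polynomial functors, so the comonad is accessible. Then $\mathcal E$ is locally presentable, and hence is a Grothendieck topos.

### Step 4. The adjoints

Put $p_*X=Y$. Let $p^*Z$ and $p^!Z$ have vertices $Z$, with structure maps

$$B^*Z\xrightarrow{1}B^*Z\xrightarrow{\iota}HZ\qquad\text{and}\qquad B^*Z\xrightarrow{\iota}HZ\xrightarrow{1}HZ$$

respectively. Any map on vertices extends uniquely to a morphism out of $p^*Z$, or into $p^!Z$. So $p^*\dashv p_*\dashv p^!$. The functor $p^*$ is fully faithful and preserves finite limits.

A morphism $X\to p^*Z$ amounts to a map $f:Y\to Z$ such that $\Gamma f\circ\eta s=\Gamma f\circ z$.

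Choose an epimorphism $A'\to A$ on which $z$ is represented by a partial map $z':A'\rightharpoonup Y$ with large domain. One exists, since we can pull back the quotient map defining $\Gamma Y$. Let $s':A'\to Y$ be induced by $s$.

The condition on $f$ says that the subobject of $A'$ where $fz'$ is defined and equals $fs'$ is large. Equivalently, $fz'=fs'$ on $mA'$. Thus $p^*$ has a left adjoint, given for any such choice by

$$p_!X=\operatorname{coeq}\big(s',z':mA'\rightrightarrows Y\big). \tag{5}$$

The canonical map $p_*X\to p_!X$ is the quotient map, so it is epic.

### Step 5. Products

The object $p^*K\times X$ has vertices $K\times Y$ and edges $K\times A$. Its target map is represented on $K\times A'$ by $1\times z'$. By (4) and (5),

$$p_!(p^*K\times X)=K\times p_!X$$

as quotients of $K\times Y$.

General products now follow, as in [J2, Proposition 2.7]. Let $X_1,X_2$ have vertices $Y_1,Y_2$. The counits give maps

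$$X_1\times p^*Y_2\longrightarrow X_1\times X_2\longleftarrow p^*Y_1\times X_2$$

that are the identity on vertices. So the quotient map $Y_1\times Y_2\to p_!(X_1\times X_2)$ factors through both $p_!X_1\times Y_2$ and $Y_1\times p_!X_2$. It therefore factors through their pushout under $Y_1\times Y_2$, which is $p_!X_1\times p_!X_2$. The resulting map is inverse to the product comparison, since both objects are quotients of $Y_1\times Y_2$.

Also $p_!1=1$, being a quotient of $1$. Thus $p$ is precohesive.

### Step 6. Local connectedness forces $j$ to be principal

For $t:T\to B$, let $X_T$ have vertices $Y=2\times T$ and edges $B^*Y+T$. The map $r$ is the first injection. The edge $\tau\in T$ has source $(0,\tau)$, and its target is the germ of $(1,\tau)$.

A map $f:2\times T\to Z$ defines a morphism $X_T\to p^*Z$ exactly when $\{\tau\mid f(0,\tau)=f(1,\tau)\}$ is large. Hence

$$p_!X_T=T\amalg_{mT}T.$$

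The projection $2\times B\to B$ defines a morphism $X_B\to p^*B$. Computing componentwise, its pullback along $p^*t$ is $X_T$. The map (1) becomes the canonical map

$$T\amalg_{mT}T\longrightarrow T\amalg_{t^*mB}T.$$

In a topos, a subobject is the equalizer of its cokernel pair. So if $p$ is locally connected, then $mT=t^*mB$ for every $T$. The subobjects of $B\times\Omega$ defined by $j_b(\omega)$ and by $b\in mB\Rightarrow\omega$ then have the same generalized elements. Hence $j$ is principal.

### Step 7. Sufficient cohesion

Let $q:\mathcal E'\to\mathcal E$ be the topos of ordinary reflexive graphs in $\mathcal E$. It is a Grothendieck topos if $\mathcal E$ is. The morphism $q$ is precohesive, with $q_!$ the coequalizer of source and target, because reflexive coequalizers commute with finite products. Any two vertices of the subobject classifier of $\mathcal E'$ are joined by an edge, so $q_!\Omega=1$.

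The composite $pq$ is therefore precohesive and sufficiently cohesive. Since $q^*$ preserves pullbacks and $q_!q^*\cong1$, a failure of (1) for $p$ at $X$ gives a failure for $pq$ at $q^*X$. This completes the proof of Theorem B. ∎

## 5. An exact criterion for presheaf toposes

Let $D$ be small. Call an arrow of $D/B$ *split* if it is a split monomorphism in $D$. Its retraction need not lie over $B$.

Fix a split monomorphism $u:a\to c$ and work in $D/c$, where $a$ is subterminal. For an object $e$ of $D/c$, put $\mathrm{Pt}(e)=\mathrm{Hom}_{D/c}(a,e)$. For $h:e'\to e$ and $S\subseteq\mathrm{Pt}(e)$, put $h^{-1}S=\{s\mid hs\in S\}$.

A *position* of the game $\mathcal G(u)$ is a pair $(g,S)$, where $g:e\to d$ is an arrow of $D/c$ and $S\subseteq\mathrm{Pt}(e)$. The starting position is $(u,\{1_a\})$. Each round has three moves.

1. Attacker chooses an arrow $h:e'\to e$.
2. Defender chooses finitely many factorizations $gh=k_\nu i_\nu$ (at least one), with each $i_\nu$ split. She also chooses sets $S_\nu$ whose union is $h^{-1}S$.
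3. Attacker chooses $\nu$. The new position is $(i_\nu,S_\nu)$.

Defender *loses* at $(g:e\to d,\,S)$ if $S\neq\emptyset$ and the structure map $d\to c$ factors through $u$. A position is *safe* if she has a strategy from it that never loses.

**Theorem D.** *The topos $\mathrm{PSh}(D)$ fails* (Poly) *if and only if the starting position of $\mathcal G(u)$ is safe for some split monomorphism $u$.*

### Proof of "only if"

By Corollary 2.4 there is a Frobenius, non-cartesian augmentation over some $B$. Take $K=e$ and $\kappa=1_e$ in (3). Then $\kappa'$ is a retraction of $i$, so (3) expresses each $L[g]$ as a colimit of sets $L[i]$ with $i$ split. The indexing category has an initial object, with value $L[1_e]$.

Consequently, if $i_*:L[1_e]\to L[i]$ is surjective for all split $i$, then it is surjective for all arrows. The same holds for bijectivity. By Lemma 3.1, one of the following two cases occurs.

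- For some split $u:a\to c$, the map $u_*:L[1_a]\to L[u]$ is not surjective.
- All maps $g_*:L[1_e]\to L[g]$ are surjective, and $u_*$ is not injective for some split $u:a\to c$.

We give Defender a strategy in $\mathcal G(u)$ in each case. At any position $(g:e\to d,\,S)$ reached from the start, there is a unique arrow $w:e\to a$ over $c$. It satisfies $ws=1_a$ for all $s\in\mathrm{Pt}(e)$. Write $v:d\to c$ for the structure map, so that $vg=uw$.

*First case.* Choose $x\in L[u]$ outside the image of $u_*$. Defender maintains an element $y\in L[g]$ with $v_*y=w^*x$, starting with $y=x$.

Given $h$, she uses (3) to write $h^*y=k_*y'$, where $gh=ki$, the arrow $i$ is split, and $y'\in L[i]$. She replies with this single factorization and the set $h^{-1}S$. The invariant persists, since $(vk)_*y'=h^*v_*y=(wh)^*x$.

At a losing position we would have $v=uv'$ and some $s\in S$. Then

$$x=s^*w^*x=s^*v_*y=u_*(v'_*s^*y),$$

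where $v'_*s^*y\in L[v'gs]=L[1_a]$. This contradicts the choice of $x$.

*Second case.* Defender maintains elements $y,y'\in L[1_e]$ such that

$$g_*y=g_*y',\qquad s^*w_*y\neq s^*w_*y'\quad\text{for all }s\in S.$$

They exist at the start because $u_*$ is not injective. If $v=uv'$, then $w=v'g$, so $w_*y=w_*y'$ and $S$ is empty. The invariant therefore prevents a loss.

Given $h$, use surjectivity to choose $z,z'\in L[1_{e'}]$ with $h_*z=h^*y$ and $h_*z'=h^*y'$. Then $(gh)_*z=(gh)_*z'$. Moreover $s^*(wh)_*z=(hs)^*w_*y$, and likewise for $z'$. So $s^*(wh)_*$ distinguishes $z$ from $z'$ for each $s\in h^{-1}S$.

By (3), $L[gh]$ is a colimit of quotients $L[i]$ of $L[1_{e'}]$. Hence the kernel relation of $(gh)_*$ is generated by the kernel relations of these maps $i_*$. We obtain a chain $z=z_0,\dots,z_n=z'$ and factorizations $gh=k_\nu i_\nu$, with $i_\nu$ split and $(i_\nu)_*z_{\nu-1}=(i_\nu)_*z_\nu$. Defender replies with these factorizations and the sets

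$$S_\nu=\{s\in h^{-1}S\mid s^*(wh)_*z_{\nu-1}\neq s^*(wh)_*z_\nu\}.$$

These sets cover $h^{-1}S$. The pair $z_{\nu-1},z_\nu$ satisfies the invariant at $(i_\nu,S_\nu)$.

### Proof of "if"

For each $g:e\to d$ in $D/c$, put

$$N[g]=\{S\subseteq\mathrm{Pt}(e)\mid(g,S)\text{ is safe}\}.$$

These collections have four properties.

1. *$N[g]$ is an ideal of the Boolean ring $2^{\mathrm{Pt}(e)}$.* It contains $\emptyset$, since the factorization with $i=1$ is always available. For subsets, restrict a strategy. For binary unions, concatenate two replies.
2. *$N[g]\subseteq N[kg]$.* If $(kg,S)$ is losing, so is $(g,S)$. Composing the second factors of a reply for $g$ with $k$ gives a reply for $kg$ with the same resulting positions.
3. *If $S\in N[g]$, then $h^{-1}S\in N[gh]$.* If $(gh,h^{-1}S)$ is losing, so is $(g,S)$. To answer $h'$ at the former position, use the reply to $hh'$ at the latter.
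4. *$N[g]$ is the sum of the ideals $N[i]$ over factorizations $g=ki$ with $i$ split.* One inclusion is property 2. For the other, use the reply to $h=1$.

Put $L[g]=2^{\mathrm{Pt}(e)}/N[g]$. By properties 1–3, this defines an augmented left adjoint over $c$, with $k_*$ the quotient maps and $h^*$ induced by $h^{-1}$.

The left side of (3) is the quotient of $2^{\mathrm{Pt}(e)}$ by the sum of the ideals $N[i]$ occurring in $\mathrm{Fact}(g,\kappa)$. Every factorization with $i$ split occurs there: take $\kappa'=\kappa\rho$ for a retraction $\rho$ of $i$. By properties 2 and 4, the sum is $N[g]$. So the augmentation is Frobenius.

The position $(1_a,\{1_a\})$ is losing, so $L[1_a]$ has two elements. The starting position is safe, so $L[u]$ has one. The augmentation is not cartesian, and (Poly) fails by Corollary 2.4. ∎

**Corollary 5.1.** *Suppose that every object of $D$ is a retract of an object $e$ such that all split monomorphisms out of $e$ are invertible. Then $\mathrm{PSh}(D)$ satisfies* (Poly).

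*Proof.* In $\mathcal G(u)$, Attacker plays a split epimorphism $h:e\to a$ with $e$ as in the statement. The set $h^{-1}\{1_a\}$ is nonempty, so he can choose $\nu$ with $S_\nu\neq\emptyset$. Since $i_\nu$ is invertible, $k_\nu=uhi_\nu^{-1}$ factors through $u$. Defender loses. ∎

## 6. Proof of Theorem C

The following lemma constructs $\forall$-operators from classes of maps that behave like flat maps. We say that an object is *covered by* a class if it receives an epimorphic family with domains in that class.

**Lemma 6.1.** *Let $\mathcal S$ be a Grothendieck topos and $\mathcal F$ a class of objects of $\mathcal S/B$. Assume:*

- *(i) Every epimorphic family onto a member of $\mathcal F$ is refined by an epimorphic family with domains in $\mathcal F$.*
- *(ii) For $F\in\mathcal F$ and $K$ in some generating family of $\mathcal S$, the object $K\times F$ is covered by $\mathcal F$.*
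- *(iii) $B$ is covered by $\mathcal F$, but some object $W\to B$ is not.*

*Then $(\forall)$ fails in $\mathcal S$.*

*Proof.* Condition (ii) extends to all $K$. For $T\to B$, call $V\subseteq T$ large if every map $F\to T$ over $B$, with $F\in\mathcal F$, factors through $V$.

Largeness is stable under pullback. By (i), it can be tested after pullback along an epimorphic family. Let $J\subseteq B\times\Omega$ be the union of the images of the classifying maps of large subobjects. By these two properties, a subobject is large exactly when its classifying map factors through $J$. Let $j$ classify $J$.

A subobject $V\subseteq K\times T$ is large if and only if $\forall_KV$ is large. Indeed, if $V$ is large, (ii) shows that for each $F\to T$ the map $K\times F\to K\times T$ lands in $V$. Conversely, if $\forall_KV$ is large, the projection to $T$ of any map $F\to K\times T$ lands in $\forall_KV$, so the map lands in $V$. Applied to generalized elements of $B\times\Omega^K$, this equivalence is (2).

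Suppose that $j_b(\omega)=(b\in U\Rightarrow\omega)$. Then $U$ is large in $B$, so $U=B$ by (iii). No proper subobject is then large. But the union of the images of all maps $F\to W$ is a proper large subobject of $W$. This is a contradiction. ∎

**Proof of part 2.** If all split monomorphisms are invertible, apply Corollary 5.1 and Theorem B.

Otherwise let $u:a\to c$ be a non-invertible split monomorphism. Put $B=c$. Let $\mathcal F$ consist of the arrows $d\to c$ of $D$ such that either the arrow is split epic, or there is no arrow $c\to d$ at all.

Condition (i) holds because an epimorphic family onto a representable is refined by the identity.

For (ii), take $d\in\mathcal F$ and an element $(\kappa,h):e\to K\times d$. If there is no arrow $c\to e$, then $e\in\mathcal F$. Otherwise there is an arrow $c\to e\to d$, so $d\to c$ is split epic. There is also an arrow $d\to c\to e$. By hypothesis $h=ki$, where $i:e\to d'$ has a retraction $\rho$ and $k$ is split epic. Then $d'\in\mathcal F$, and $(\kappa,h)$ factors through $(\kappa\rho,k):d'\to K\times d$.

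For (iii), note that $1_c\in\mathcal F$. If $a$ were covered by $\mathcal F$, it would be a retract over $c$ of some $d\in\mathcal F$. There would then be an arrow $c\to a\to d$, so $d\to c$ would be split epic. This map factors through $u$, so $u$ would be invertible. Hence $a$ is not covered.

By Lemma 6.1 and Theorem B, all four properties fail.

If $D$ has binary products or coproducts, the required factorizations are $e\to e\times d\to d$ and $e\to e+d\to d$ respectively. If its split monomorphisms are invertible, then so are its diagonals or codiagonals, and $D$ is a preorder. Conversely, split monomorphisms in a preorder are invertible.

**Proof of part 1.** The cartesian cube category has products and is not a preorder, so part 2 applies. For simplicial sets, extend the graph of a monotone map $[m]\to[n]$ to a maximal chain of $[m]\times[n]$. This factors the map as an injection followed by a surjection, and both split. So part 2 applies again.

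The remaining cases follow from Lemma 6.1 with the data below, where $\mathcal F$ consists of representables.

| Site | $B$ | Members $F\to B$ of $\mathcal F$ | $W$ |
|---|---|---|---|
| Smooth manifolds, with open covers | $\mathbb R$ | submersions | $\{0\}$ |
| Affine schemes of finite type over a field, with Zariski, étale or fppf covers | $\mathbb A^1$ | flat maps | $\{0\}$ |
| Metrizable profinite sets, with finite jointly surjective covers | $\mathbb N\cup\{\infty\}$ | maps for which the preimage of $\mathbb N$ is dense | $\{\infty\}$ |

In each case $\mathcal F$ is closed under products with representables, which gives (ii). It contains $B$, and only its empty member maps to $W$. This gives (iii).

It suffices to check (i) for covers in the site. In the first two rows, the domains of a cover of a member are themselves members. In the third, replace each domain by the closure of the preimage of $\mathbb N$ in it. The union of the resulting images is closed and dense, so the family is still a cover.

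**Proof of part 3.** By Theorem B it suffices to prove (Poly). For (CILC) and (Coh), the Boolean case and some of the others are due to Hemelaer [He] and Menni [M2].

In a Boolean topos every monomorphism is a coproduct injection. Left adjoints between its slices therefore preserve monomorphisms, and Proposition 2.3 applies.

In a finite category, consider the objects having a given object as a retract, and choose one that receives the greatest number of arrows. Every split monomorphism out of it is invertible, so Corollary 5.1 applies.

Finally, let $\mathcal S$ be localic, let $\lambda$ be a Frobenius augmentation of $L:\mathcal S/B\to\mathcal S$, and let $T\to B$ be given. Then $T$ is the colimit of those subobjects $U\subseteq T$ that are subterminal in $\mathcal S$. For two such subobjects $V\subseteq U$ we have $V\cong V\times U$, so the Frobenius condition gives $LV\cong V\times_ULU$. For each such $U_0$, it follows that

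$$U_0\times_TLT\cong\operatorname*{colim}_U\,(U_0\times_TLU)\cong\operatorname*{colim}_U\,L(U_0\cap U)\cong LU_0.$$

The map $U_0\to B$ is also monic, so the same argument gives $U_0\times_BLB\cong LU_0$. Thus $LT\to T\times_BLB$ is invertible over each $U_0$, and hence is invertible. Corollary 2.4 gives (Poly). ∎
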